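\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kl}{kl}

\begin{document}
\title{Fully nonlinear second-order mean field games\\ with nonmonotone local couplings}
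\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sales and Smears proved that stationary fully nonlinear mean field games (MFG) with nondifferentiable Hamiltonians are solvable when the coupling is completely continuous. We add to such a coupling a local term $g(x,m(x))$, which need be neither compact nor monotone. If the nonlocal part has a potential, then for every Hamiltonian and every $g$ of natural growth a solution exists after any continuous perturbation of the running cost outside a $\sigma$-porous set. For all running costs, and without a potential, a solution exists if the controls only rescale the diffusion, or if the decrease of $g$ is dominated by the convexity of the control cost relative to $-\log\det$. The last result contains the existence theorem of Sales and Smears. These results hold on convex domains under the Cordes condition, and on $C^{1,1}$ domains under uniform ellipticity alone. We also show that the unconditional statement is false: in each dimension $d\ge2$, every $C^1$ function of linear growth that fails to be nondecreasing gives rise to a system without solutions.\medskip

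\noindent\textbf{Keywords.} Mean field games, fully nonlinear, local couplings, partial differential inclusions, generic existence, nonexistence.\medskip

\noindent\textbf{Mathematics Subject Classification.} 35J57, 35Q89, 49N80, 49J45.
\end{abstract}

\section{Introduction}

\subsection{Fully nonlinear mean field games}
Mean field games \cite{HMC,LL} describe equilibria among a continuum of players. Suppose that players enter a bounded domain $\Omega\subset\R^d$ at a rate $G\ge0$, control their diffusion matrices, and leave on reaching the boundary. The value function $u$ and the density $m$ then satisfy
\begin{equation}\label{eq:system}
H(x,D^2u)=F[m],\qquad G\in D^2:\bigl(m\,\partial_MH(x,D^2u)\bigr)\qquad\text{in }\Omega,
\end{equation}
with $u=m=0$ on $\partial\Omega$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(x,M)=\max_{\alpha\in\A}\{-a(x,\alpha):M-f(x,\alpha)\},
\end{equation}
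and $\partial_MH$ is its subdifferential in $M$.

Games with controlled diffusion were studied by probabilistic methods in \cite{Lacker}. The PDE results of \cite{CJK,IR} concern Hamiltonians whose leading part is a function of a single linear operator. Sales and Smears \cite[Theorem~3.3]{SS} allow the full Hessian. They find a solution of \eqref{eq:system} in $H^2(\Omega)\times L^2(\Omega)$ when $\Omega$ is convex, $a$ satisfies the Cordes condition, and $F\colon L^2(\Omega)\to L^2(\Omega)$ is completely continuous. In \cite{SS2} they treat nonseparable Hamiltonians by means of viscosity solutions.

\subsection{Local couplings and main results}
Complete continuity excludes costs that depend on the density at the player's own position. We consider
\begin{equation}\label{eq:F}
F[m](x)=g(x,m(x))+F_0[m](x),
\end{equation}
where only $F_0$ is completely continuous. If the diffusion is uncontrolled, bounded local couplings are harmless, because the densities form a compact set. In \eqref{eq:system} this compactness is lost. For $d=1$, for instance, the second equation determines the product of $m$ and the diffusion coefficient, so $m$ oscillates whenever the control does.

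Monotonicity is the usual substitute for compactness; see \cite{FG}, and \cite{AP} for fully nonlinear potential games with a particular local coupling. It is unavailable when players are attracted to one another, as for $g=-m$. To our knowledge, no earlier existence theorem for \eqref{eq:system} covers such couplings. We prove three results.
\begin{itemize}
\item If $F_0$ has a potential, then \eqref{eq:system} is solvable for generic running costs, with no structural condition on $g$ or $H$ (Theorem~\ref{thm:generic}).
\item It is solvable for all running costs under any one of three conditions, each of which admits decreasing $g$ (Theorem~\ref{thm:all}). The first contains the existence theorem of \cite{SS}.
\item For $d\ge2$ it can have no solution, even if $g$ is smooth, small and independent of $x$, and $F_0$ is affine (Theorem~\ref{thm:non}).
\end{itemize}
We do not decide whether the exceptional set in the first result can be nonempty; see Remark~\ref{rem:open}.

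\subsection{Approach to the analysis and related work}
We write the variational inequality of \cite{SS} in terms of $m$ alone. For potential couplings it expresses criticality of an energy, as in \cite{LL}. This energy need not be weakly lower semicontinuous, and we minimize it after a small linear perturbation. That principle is due to Ekeland and Lebourg \cite{EL} and Stegall \cite{Stegall}. Our porosity argument follows Preiss and Zaj\'\i\v{c}ek \cite{PZ}.

To remove the perturbation, we show that oscillations of $m$ force the players to pay a control cost proportional to the entropy that they create. The proof adapts Serre's Monge--Amp\`ere argument \cite{Serre} and its localization in \cite{DST}; periodic fields with vanishing double divergence are treated in \cite{GRS}.

When the controls only rescale the diffusion, \eqref{eq:system} becomes an implicit scalar equation. Related equations have been solved by selection theorems, see for example \cite{AC}. We construct a selection by bisection, and place its jumps so that no function in a given compact set meets them.

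Sections~\ref{sec:notation} and~\ref{sec:main} contain the setting and the statements. Section~\ref{sec:best} studies best responses. Existence is proved in Sections~\ref{sec:generic}--\ref{sec:rescale}, and nonexistence in Section~\ref{sec:non}.

\section{Notation and formulation of the problem}\label{sec:notation}

Let $\A$ be a compact metric space, and let $a$ and $f$ be continuous on $\overline\Omega\times\A$. The matrices $a$ are symmetric and satisfy $\underline\nu I\le a\le\overline\nu I$ with $\underline\nu>0$. Matrices carry the Frobenius norm. The next two assumptions are in force throughout.

\begin{assumption}
The bounded domain $\Omega$ and the exponent $p$ satisfy one of the following.
\begin{itemize}
\item[\rm(C)] $p=2$, $\Omega$ is convex, and $(d-1+\varepsilon)|a|^2\le(\Tr a)^2$ for some $\varepsilon\in(0,1)$.
\item[\rm(U)] $d<p<\infty$ and $\partial\Omega$ is of class $C^{1,1}$.
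\end{itemize}
\end{assumption}

Case (C) is the setting of \cite{SS}. Case (U) rests on known $W^{2,p}$ theory, and is included to show that our results do not depend on the Cordes condition. Put $q=p/(p-1)$ and $V=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$. We write $\norm{\cdot}_r$ for the norm of $L^r=L^r(\Omega)$, $L^r_+$ for its nonnegative cone, and $(\cdot,\cdot)$ for the integral of a product. The source $G\in V^*$ satisfies $\pair Gv\ge0$ whenever $v\ge0$.

\begin{assumption}
The operator $F_0\colon L^q\to L^p$ is completely continuous, that is, it maps weakly convergent sequences to strongly convergent ones with the corresponding limit. The function $g\colon\Omega\times[0,\infty)\to\R$ is measurable in $x$, continuous in $s$, and satisfies $|g(x,s)|\le\kappa(x)+Cs^{q-1}$ with $\kappa\in L^p$.
\end{assumption}

We set $g(x,s)=g(x,0)$ for $s<0$ and abbreviate $g(\cdot,m(\cdot))$ to $g(m)$. The map $F\colon L^q\to L^p$ in \eqref{eq:F} is continuous and bounded on bounded sets. We say that $F_0$ \emph{has a potential} if it is the G\^ateaux derivative of some $\Psi_0\colon L^q\to\R$. This covers $F_0=0$ and integral operators with symmetric kernels.

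\subsection{The Hamiltonian and its conjugate}
The subdifferential $\partial_MH(x,M)$ is the convex hull of the matrices $-a(x,\alpha)$ over the maximizers $\alpha$ in \eqref{eq:H}, see \cite[Proposition~2.2]{SS}. The relaxed cost of a diffusion matrix $A$ is
\[
L(x,A)=\sup_M\{-A:M-H(x,M)\}.
\]
This function is lower semicontinuous, and convex in $A$. On $\mathcal D(x)=\conv a(x,\A)$ we have $|L|\le\max|f|$. We fix a number $\beta\ge0$ such that
\begin{equation}\label{eq:beta}
A\mapsto L(x,A)+\beta\log\det A\quad\text{is convex on }\mathcal D(x)\text{ for every }x\in\Omega.
\end{equation}
The choice $\beta=0$ is always possible.

\subsection{Formulation of the problem}
Write $H[v]=H(\cdot,D^2v)$. As in \cite{SS}, a \emph{solution} is a pair $(u,m)\in V\times L^q_+$ such that $H[u]=F[m]$ a.e.\ and
\begin{equation}\label{eq:KFP}
(m,-A:D^2v)=\pair Gv\qquad\forall v\in V,
\end{equation}
for some measurable $A$ with $-A(x)\in\partial_MH(x,D^2u(x))$ a.e. In case (C), the sign of $m$ is automatic \cite[Corollary~5.5]{SS}.

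The control cost of a density $m\in L^q$ is
\[
\Lambda(m)=\sup_{v\in V}\bigl\{\pair Gv-(m,H[v])\bigr\},
\]
and we let $\K=\{m:\Lambda(m)<\infty\}$. If $F_0$ has a potential and $h\in C(\overline\Omega)$, we define the energy
\[
\E_h(m)=\Lambda(m)+\Psi(m)+(h,m),\qquad \Psi(m)=\Psi_0(m)+\int_\Omega\int_0^{m(x)}g(x,s)\,ds\,dx.
\]
Replacing the running cost $f(x,\alpha)$ by $f(x,\alpha)+h(x)$ is the same as replacing $F$ by $F+h$.

\section{Main results}\label{sec:main}

\subsection{Existence for generic running costs}
Call a subset $N$ of a Banach space \emph{porous} if there is $c>0$ such that every ball of radius $2t$ centred in $N$ contains a ball of radius $ct$ that misses $N$. A countable union of porous sets is \emph{$\sigma$-porous}. Its complement contains a dense $G_\delta$ set.

\begin{theorem}[Generic existence]\label{thm:generic}
Suppose that $F_0$ has a potential. There is a $\sigma$-porous set $\mathcal N\subset C(\overline\Omega)$ such that, for every $h\in C(\overline\Omega)\setminus\mathcal N$, the problem with running cost $f+h$ has a solution $(u,m)$. The density $m$ is the unique minimizer of $\E_h$, and every minimizing sequence converges to it strongly in $L^q$.
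\end{theorem}

In case (C) the theorem applies to every continuous $g$ of linear growth, such as $g=-\lambda m$ with $\lambda$ arbitrarily large.

\subsection{Existence for all running costs}
For $s\ge0$ and $t>0$, let $\kl(s,t)=s\log(s/t)-s+t\ge0$.

\begin{theorem}[Existence of a solution]\label{thm:all}
A solution exists under any one of the following conditions.
\begin{itemize}
\item[\rm(i)] There is $\theta\in[0,1)$ such that, for a.e.\ $x$ and all $s\ge0$, $t>0$,
\begin{equation}\label{eq:kl}
\bigl(g(x,s)-g(x,t)\bigr)(s-t)\ge-\theta\beta\kl(s,t).
\end{equation}
\item[\rm(ii)] $F_0$ has a potential, and $s\mapsto g(x,s)+\beta\log s$ is nondecreasing on $(0,\infty)$ for a.e.\ $x$.
\item[\rm(iii)] For each $x$, the matrices $a(x,\alpha)$, $\alpha\in\A$, are multiples of one another.
\end{itemize}
\end{theorem}

The existence theorem of \cite{SS} is case (C) of (i) with $g=0$. For $\beta=0$, condition (i) says that $g$ is nondecreasing, and the proof reduces to the standard argument of Minty. The new content of (i) and (ii) lies in $\beta>0$. Condition (iii) puts no further restriction on $g$ or $F_0$. It holds whenever $d=1$, and for Hamiltonians of the form $H(x,\Delta u)$.

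\begin{example}
Let $\A=\{\alpha:\underline\nu I\le\alpha\le\overline\nu I\}$, $a=\alpha$ and $f=\frac\gamma2|\alpha|^2$ with $\gamma>0$. Then \eqref{eq:beta} holds with $\beta=\gamma\underline\nu^2$. Condition (ii) admits $g=-\beta\log(1+s)$. Since $\kl(s,t)\ge(s-t)^2/(2\max\{s,t\})$, condition (i) admits $g=c/(1+s)$ for $0<c<\beta/2$.
\end{example}

\subsection{Nonexistence}

\begin{theorem}[Nonexistence]\label{thm:non}
Let $d\ge2$. Let $g_0\in C^1([0,\infty))$ have at most linear growth, and suppose that $g_0$ is not nondecreasing. There are balls $D_+\subset\Omega$, data $(\A,a,f)$ satisfying {\rm(C)}, a smooth source $G\ge0$, and an affine completely continuous $F_0$ for which the problem with $g(x,s)=\chi_{D_+}(x)g_0(s)$ has no solution. If $g_0$ is also nonnegative and vanishes near $0$, the same holds with $g(x,s)=g_0(s)$.
\end{theorem}

Together with parts (i) and (iii) of Theorem~\ref{thm:all}, this identifies the local terms that can always be added in the theorem of \cite{SS}.

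\begin{corollary}
Let $g_0\in C^1([0,\infty))$ have at most linear growth. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The problem with coupling $\chi_Eg_0(m)+F_0[m]$ has a solution for all data satisfying {\rm(C)}, all measurable $E\subset\Omega$, and all completely continuous $F_0$.
\item[\rm(b)] Either $d=1$ or $g_0$ is nondecreasing.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:open}
Two questions remain open. The operator $F_0$ built for Theorem~\ref{thm:non} has no potential, so we do not know whether Theorem~\ref{thm:generic} gives a solution for every $h$, even for $F_0=0$. Nor do we know whether generic existence holds without a potential.
\end{remark}

\section{Best responses}\label{sec:best}

\subsection{The Hamilton--Jacobi--Bellman equation}

\begin{lemma}\label{lem:HJB}
For each $\phi\in L^p$ there is a unique $U\phi\in V$ with $H[U\phi]=\phi$, and $\norm{U\phi}_V\le C(1+\norm\phi_p)$. The map $U$ is order preserving and concave. For some $r\in[1,p)$,
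\begin{equation}\label{eq:Lr}
\norm{U\phi-U\phi'}_1\le C\norm{\phi-\phi'}_r\qquad\forall\phi,\phi'\in L^p.
\end{equation}
\end{lemma}
\begin{proof}
The first sentence is \cite[Lemma~5.1]{SS} in case (C). In case (U) it is \cite[Theorem~1.2]{DKL}, which covers uniformly elliptic Bellman equations with uniformly continuous leading coefficients on $C^{1,1}$ domains for $p>d$.

Let $v=U\phi-U\phi'$. A pointwise convex combination of measurable subgradients at $D^2U\phi$ and $D^2U\phi'$ gives $-A:D^2v=\phi-\phi'$ with $A(x)\in\mathcal D(x)$. In case (U), the Aleksandrov--Bakelman--Pucci estimate \cite[Theorem~9.1]{GT} yields order preservation and \eqref{eq:Lr} with $r=d$.

In case (C), $A$ satisfies the Cordes condition, and order preservation follows from \cite[Theorem~5.4]{SS}. On a convex domain, $D^2(-\Delta)^{-1}$ is bounded on $L^r$ for $1<r\le2$ \cite{Adolfsson,Fromm}, with norm at most $1$ for $r=2$ \cite[(5.1)]{SS}. By interpolation, its norm is less than $(1-\varepsilon)^{-1/2}$ for some $r<2$. The Cordes condition gives
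\[
\Bigl|\Delta v-\frac{\Tr A}{|A|^2}\,A:D^2v\Bigr|\le\sqrt{1-\varepsilon}\,|D^2v|.
\]
Hence $\norm{\Delta v}_r\le C\norm{A:D^2v}_r$, which implies \eqref{eq:Lr}.

Concavity follows from order preservation and the convexity of $H$.
\end{proof}

\subsection{The density as a minimizer}
Let $\Theta(\phi)=\pair G{U\phi}$. This functional is concave and nondecreasing on $L^p$, and $|\Theta(\phi)|\le C(1+\norm\phi_p)$. It is therefore continuous, and its superdifferential $\M(\phi)\subset L^q$ is nonempty and convex. Since
\[
\Lambda(m)=\sup_{\phi\in L^p}\{\Theta(\phi)-(m,\phi)\},
\]
the functional $\Lambda$ is convex, weakly lower semicontinuous and bounded below by $\Theta(0)$. Moreover, $\M(\phi)$ is the set of minimizers of $\Lambda+(\cdot,\phi)$, and the minimum is $\Theta(\phi)$. We call its elements the \emph{best responses} to $\phi$.

\begin{lemma}\label{lem:best}
\begin{itemize}
\item[\rm(a)] $\K$ is a bounded subset of $L^q_+$.
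\item[\rm(b)] If $\sup_j\Lambda(m_j)<\infty$, then the functions $m_j^q$ are uniformly integrable.
\item[\rm(c)] $m\in\M(\phi)$ if and only if $m\in L^q_+$ and \eqref{eq:KFP} holds with a measurable $-A\in\partial_MH(\cdot,D^2U\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t>0$ we have
\begin{equation}\label{eq:fenchel}
t(m,\phi)\le\Lambda(m)-\Theta(-t\phi).
\end{equation}
Let $m\in\K$, divide by $t$, and let $t\to\infty$. We get $(m,\phi)\le C\norm\phi_p$ for all $\phi$, and $(m,\phi)\le0$ for $\phi\le0$. This proves (a).

For (b), let $|E_j|\to0$ and $\phi_j=m_j^{q-1}\chi_{E_j}$. These functions are bounded in $L^p$ and tend to $0$ in $L^r$. By Lemma~\ref{lem:HJB}, $U(-t\phi_j)\wk U0$ in $V$ for each $t$. Thus \eqref{eq:fenchel} gives
\[
t\limsup_j\int_{E_j}m_j^q\le\sup_j\Lambda(m_j)-\Theta(0).
\]
As $t$ is arbitrary, the integrals tend to $0$. This applies to every subsequence, and (b) follows.

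For (c), put $u=U\phi$. The inclusion $m\in\M(\phi)$ implies $m\ge0$, and it is equivalent to
\[
\pair G{v-u}\le(m,H[v]-H[u])\qquad\forall v\in V.
\]
This says that $G$ is a subgradient at $u$ of $v\mapsto\mathcal I(D^2v)$, where $\mathcal I(M)=\int_\Omega mH(x,M)$ is convex and continuous on matrix fields in $L^p$. The subgradients of $\mathcal I$ at $M$ are the measurable selections of $m\,\partial_MH(\cdot,M)$ \cite{Rock}. The chain rule \cite[Chapter~I]{ET} now gives (c). For $p=2$ this is also \cite[Theorem~3.1]{SS}.
\end{proof}

Consequently, $(u,m)$ is a solution exactly when $u=UF[m]$ and $m\in\M(F[m])$. The latter means that
\begin{equation}\label{eq:VI}
\Lambda(m)+(F[m],m-n)\le\Lambda(n)\qquad\forall n\in\K.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\rm(a)] If $F$ is completely continuous, then \eqref{eq:VI} has a solution.
\item[\rm(b)] If $F_0$ has a potential, then each minimizer $m$ of $\E_h$ belongs to $\M(F[m]+h)$.
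\end{itemize}
\end{lemma}
\begin{proof}
For (a) we follow \cite{SS}. Give a closed ball containing $\K$ its weak topology, which is compact and metrizable. The map $m\mapsto\M(F[m])$ has nonempty convex values. Its graph $\{(m,n):\Lambda(n)+(n,F[m])\le\Theta(F[m])\}$ is closed. Kakutani's theorem gives a fixed point.

For (b), note that $\Psi'=F$. Compare $m$ with $m+t(n-m)$, use the convexity of $\Lambda$, divide by $t$, and let $t\downarrow0$.
\end{proof}

\section{Existence for generic running costs}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Choose $R>0$ with $\norm m_1\le R$ on $\K$. Since $\Psi$ is bounded on $\K$, the number $e(h)=\inf\E_h$ is finite. For each $h$, fix a weak limit $m_h\in L^q$ of some minimizing sequence. Evaluating $\E_{h'}$ along that sequence gives
\begin{equation}\label{eq:super}
e(h')\le e(h)+(h'-h,m_h)\qquad\forall h,h'\in C(\overline\Omega).
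\end{equation}
Let $\mathcal N$ consist of those $h$ for which some minimizing sequence fails to converge to $m_h$ in $L^1$.

Let $\epsilon>0$ be rational, and let $\mu$ belong to a fixed countable dense subset of $L^1$. Let $\mathcal N_{\epsilon,\mu}$ be the set of $h$ such that $\norm{m_h-\mu}_1<\epsilon$ and some minimizing sequence of $\E_h$ satisfies $\norm{m_j-\mu}_1>4\epsilon$ for all $j$. The union of these countably many sets is $\mathcal N$. We show that each is porous, with $c=\min\{1,\epsilon/R\}$.

Let $h\in\mathcal N_{\epsilon,\mu}$ and $t>0$. Choose $m\in\K$, and then $\zeta\in C(\overline\Omega)$ with $\norm\zeta_\infty\le1$, such that
\[
\E_h(m)<e(h)+t\epsilon,\qquad(\zeta,m-\mu)<-4\epsilon.
\]
Suppose that $h'\in\mathcal N_{\epsilon,\mu}$ and $\norm{h'-h-t\zeta}_\infty<ct$. Then $(\zeta,m-m_{h'})<-3\epsilon$. Using \eqref{eq:super} with $h$ and $h'$ exchanged, we obtain
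\begin{align*}
e(h)&\le\E_{h'}(m)+(h-h',m_{h'})=\E_h(m)+(h'-h,m-m_{h'})\\
&<e(h)+t\epsilon-3t\epsilon+2Rct\le e(h).
\end{align*}
This contradiction proves porosity.

If $h\notin\mathcal N$, every minimizing sequence converges to $m_h$ in $L^1$. As $\Lambda$ is eventually bounded along it, Lemma~\ref{lem:best}(b) and Vitali's theorem give convergence in $L^q$. The energy is lower semicontinuous for this norm, so $m_h$ is its unique minimizer. Lemma~\ref{lem:basic}(b) completes the proof.
\end{proof}

\section{Existence under convexity of the control cost}\label{sec:entropy}

\subsection{The cost of oscillations}

\begin{proposition}\label{prop:det}
Let $(m_j,A_j)$ satisfy \eqref{eq:KFP} with $m_j\ge0$. Suppose that $m_j\wk m$ and $m_jA_j\wk mA$ in $L^q$, where $\underline\nu I\le A_j,A\le\overline\nu I$. Then
\[
\limsup_j\int_\Omega m_j\log(m_j\det A_j)\le\int_\Omega m\log(m\det A).
\]
\end{proposition}

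We use two facts about the problem $\det D^2\psi=\rho$ in an ellipsoid $E$, with $\psi$ convex and zero on $\partial E$. If $\rho$ is smooth and positive on $\overline E$, there is a smooth solution \cite{CNS}. If the right-hand sides have bounded mass and converge weakly as measures, then the Aleksandrov solutions converge uniformly to the solution for the limit \cite[Chapter~2]{Figalli}.

\begin{proof}
The functions $e_j=m_j\log(m_j\det A_j)$ are bounded in $L^s$ for $1<s<q$. Passing to a subsequence, we may assume that $e_j\wk e$, and it suffices to show that $e\le m\log(m\det A)$ a.e. On $\{m=0\}$ we have $m_j\to0$ in $L^1$, so $e=0$ there.

As a nonnegative distribution, $G$ is a Radon measure in $\Omega$. Almost every $x_0\in\{m>0\}$ is a Lebesgue point of $e$, $m$ and $mA$ at which $G(B_r(x_0))=O(r^d)$. Fix such a point. Put $m_0=m(x_0)$, $A_0=A(x_0)$, $\lambda=(m_0\det A_0)^{1/d}$, and
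\[
\psi(y)=\tfrac\lambda2(y\cdot A_0^{-1}y-1),\qquad E=\{\psi<0\}.
\]
Then $\det D^2\psi=m_0$. Fix a nonnegative $\eta\in C_c^\infty(E)$ with integral $1$.

Let $r_k\to0$. Denote by $\tilde e_k,\tilde m_k,\tilde A_k$ the functions $e_{j_k},m_{j_k},A_{j_k}$ evaluated at $x_0+r_ky$. By a diagonal choice of $j_k$ we can arrange that $\tilde m_k$ is bounded in $L^1(E)$, that $\tilde m_k\to m_0$ and $\tilde m_k\tilde A_k\to m_0A_0$ weakly as measures, and that $\int\eta\tilde e_k\to e(x_0)$. Adding a small constant to $\tilde m_k$ and mollifying, we find positive $\rho_k\in C^\infty(\overline E)$ with
\[
\norm{\rho_k-\tilde m_k}_{L^1(E)}\le\frac1k,\qquad
\int\eta\tilde m_k\log\tilde m_k\le\int\eta\tilde m_k\log\rho_k+\frac1k.
\]
Let $\psi_k$ solve the Monge--Amp\`ere problem with right-hand side $\rho_k$. Then $\psi_k\to\psi$ uniformly, and by convexity $D\psi_k\to D\psi$ locally uniformly.

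Testing \eqref{eq:KFP} with the rescaling of $\eta(\psi_k-\psi)$ gives
\[
\Bigl|\int_E\tilde m_k\tilde A_k:D^2\bigl(\eta(\psi_k-\psi)\bigr)\Bigr|\le Cr_k^{2-d}G(B_{Cr_k}(x_0))\to0.
\]
The terms in which $\eta$ is differentiated tend to zero. Hence
\begin{equation}\label{eq:divcurl}
\int\eta\,\tilde m_k\tilde A_k:D^2\psi_k\to m_0A_0:D^2\psi=d\lambda m_0.
\end{equation}
Apply $\log t\le t-1$ to the eigenvalues of $\lambda^{-1}\tilde A_kD^2\psi_k$, which are positive. This yields
\[
\log(\rho_k\det\tilde A_k)\le d\log\lambda+\lambda^{-1}\tilde A_k:D^2\psi_k-d.
\]
Multiply by $\eta\tilde m_k$, integrate, and use \eqref{eq:divcurl}. In the limit, $e(x_0)\le dm_0\log\lambda=m_0\log(m_0\det A_0)$.
\end{proof}

Let $S(m)=\int_\Omega m\log m$. This functional is convex, continuous, and bounded on bounded subsets of $L^q_+$.

\begin{lemma}\label{lem:entropy}
If $m_j\in\M(\phi_j)$ for some $\phi_j\in L^p$, and $m_j\wk m$ in $L^q$, then $\Lambda(m_j)$ is bounded and
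\[
\Lambda(m)-\beta S(m)\le\liminf_j\bigl(\Lambda(m_j)-\beta S(m_j)\bigr).
\]
\end{lemma}
\begin{proof}
If a pair $(n,A)$ satisfies \eqref{eq:KFP} with $n\ge0$ and $A(x)\in\mathcal D(x)$, then
\begin{equation}\label{eq:primal}
\pair Gv-(n,H[v])=\int_\Omega n\,(-A:D^2v-H[v])\le\int_\Omega nL(x,A)\qquad\forall v\in V.
\end{equation}
Take $A_j$ from Lemma~\ref{lem:best}(c). Equality holds for $(m_j,A_j)$ and $v=U\phi_j$. So $\Lambda(m_j)=\int m_jL(x,A_j)$, which is bounded.

The set $\{(n,nA):n\ge0,\ A\in\mathcal D(x)\}$ is a closed convex cone. Along a subsequence realizing the lower limit, we therefore have $m_jA_j\wk mA$ with $A(x)\in\mathcal D(x)$. The pair $(m,A)$ satisfies \eqref{eq:KFP}, so $\Lambda(m)\le\int mL(x,A)$ by \eqref{eq:primal}. Now write
\[
\Lambda(m_j)-\beta S(m_j)=\int_\Omega m_j\bigl(L(x,A_j)+\beta\log\det A_j\bigr)-\beta\int_\Omega m_j\log(m_j\det A_j).
\]
By \eqref{eq:beta}, the first integral is a convex functional of $(m_j,m_jA_j)$. It is strongly lower semicontinuous by Fatou's lemma, and hence weakly lower semicontinuous. Proposition~\ref{prop:det} applies to the second integral.
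\end{proof}

\begin{remark}
The coefficient $\beta$ in Lemma~\ref{lem:entropy} is optimal. Take $d=1$, $G\ne0$, $a=\alpha\in[1,2]$ and $f=-\beta\log\alpha$. Then $w=mA$ is determined by $G$, and $\Lambda(m)-\beta S(m)=-\beta\int m\log w$ is linear on $\K=\{w/2\le m\le w\}$. With a larger coefficient, the inequality fails for oscillating sequences.
\end{remark}

\subsection{Proofs of existence}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
By Theorem~\ref{thm:generic}, there are $h_j\to0$ in $C(\overline\Omega)$ such that $\E_{h_j}$ has a minimizer $m_j$. The $m_j$ are best responses and form a minimizing sequence for $\E_0$. We may assume that $m_j\wk m$. Decompose the energy as
\[
\E_0=(\Lambda-\beta S)+(\Psi-\Psi_0+\beta S)+\Psi_0.
\]
Lemma~\ref{lem:entropy} applies to the first term. The second is convex and continuous on $L^q_+$. For the third, complete continuity and dominated convergence give
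\[
\Psi_0(m_j)-\Psi_0(m)=\int_0^1\bigl(F_0[m+t(m_j-m)],m_j-m\bigr)\,dt\to0.
\]
Thus $m$ minimizes $\E_0$, and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
Let $P_j$ average over the intersections of $\Omega$ with dyadic cubes of side $2^{-j}$. The coupling $P_jg(P_jm)+F_0[m]$ is completely continuous, so Lemma~\ref{lem:basic}(a) provides a density $m_j$. With $n_j=P_jm_j$ and $\gamma_j=g(n_j)$, it satisfies
\[
\Lambda(m_j)+(\gamma_j,n_j-P_jn)+(F_0[m_j],m_j-n)\le\Lambda(n)\qquad\forall n\in\K.
\]
Along a subsequence, $m_j\wk m$ and $n_j\wk m$ in $L^q$, $\gamma_j\wk\gamma$ in $L^p$, and the limits
\[
\delta=\lim_jS(m_j)-S(m)\ge0,\qquad\sigma=\lim_j(\gamma_j,n_j-m)
\]
exist. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:limitVI}
\Lambda(m)+\beta\delta+\sigma+(\gamma+F_0[m],m-n)\le\Lambda(n)\qquad\forall n\in\K.
\end{equation}
For $\epsilon>0$ we have $\log(m+\epsilon)\in L^p$ and $\kl(m,m+\epsilon)\le\epsilon$. Hence
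\begin{equation}\label{eq:kllimit}
\limsup_j\int_\Omega\kl(m_j,m+\epsilon)\le\delta+\epsilon|\Omega|.
\end{equation}
The same bound holds for $n_j$, since $S(n_j)\le S(m_j)$ by Jensen's inequality. Integrate \eqref{eq:kl} with $s=n_j$ and $t=m+\epsilon$, and let $j\to\infty$ and then $\epsilon\to0$. We find $\sigma\ge-\theta\beta\delta$.

The choice $n=m$ in \eqref{eq:limitVI} gives $\sigma\le-\beta\delta$. As $\theta<1$, it follows that $\beta\delta=\sigma=0$. By \eqref{eq:limitVI}, it only remains to prove that $\gamma=g(m)$.

If $\beta>0$, then $\delta=0$. From \eqref{eq:kllimit} and $\kl(s,t)\ge(\sqrt s-\sqrt t)^2$ we get $m_j\to m$ in $L^1$. By Lemma~\ref{lem:best}(b) the convergence holds in $L^q$. So $n_j\to m$ in $L^q$, and $\gamma=g(m)$.

If $\beta=0$, then $g$ is nondecreasing. Since $\sigma=0$, the inequality $(\gamma_j-g(n),n_j-n)\ge0$ passes to the limit for every $n\in L^q$. Taking $n=m\pm t\zeta$ with $\zeta\in L^q$ and letting $t\downarrow0$ gives $\gamma=g(m)$.
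\end{proof}

\section{Existence when the controls rescale the diffusion}\label{sec:rescale}

\subsection{A selection lemma}

\begin{lemma}\label{lem:avoid}
Let $E\subset\Omega$ be measurable. Let $\mathcal T$ be a set of real measurable functions on $E$ that is compact for convergence in measure. There is a measurable $\xi\colon E\to[0,1]$ with $|\{\xi=\zeta\}|=0$ for every $\zeta\in\mathcal T$.
\end{lemma}
\begin{proof}
The measurable maps $E\to[0,1]$ form a complete metric space under the $L^1$ distance. Let $X_k$ consist of those $\xi$ for which $|\{\xi=\zeta\}|\ge1/k$ for some $\zeta\in\mathcal T$. By Baire's theorem, it suffices to show that $X_k$ is closed and has empty interior.

If $\xi_j\to\xi$ and $\zeta_j\to\zeta$ a.e., then $\{\xi=\zeta\}$ contains $\limsup_j\{\xi_j=\zeta_j\}$ up to a null set. Since $\mathcal T$ is compact, $X_k$ is closed.

Suppose that $\xi$ is an interior point of $X_k$. Let $\omega_j(x)$ be the fractional part of $jx_1$. For some $\epsilon>0$, each $(1-\epsilon)\xi+\epsilon\omega_j$ agrees with some $\zeta_j\in\mathcal T$ on a set of measure at least $1/k$. Pass to a subsequence with $\zeta_j\to\zeta$ in measure, and put $\psi=(\zeta-(1-\epsilon)\xi)/\epsilon$. Then
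\[
\liminf_j|\{|\omega_j-\psi|<\delta\}|\ge1/k\qquad\forall\delta>0.
\]
However, $\omega_j$ becomes uniformly distributed on each of the sets $\{i\delta\le\psi<(i+1)\delta\}$, $i\in\mathbb Z$. So the left-hand side is at most $3\delta|E|$, a contradiction for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $b\colon\Omega\times\R\to\R$ be measurable in $x$ and continuous in $r$, with $b(x,r)\to\pm\infty$ as $r\to\pm\infty$. Let $\mathcal S\subset L^p$ be compact. There are nonempty compact intervals
\[
J(x,s)\subset\{r:b(x,r)=s\},\qquad(x,s)\in\Omega\times\R,
\]
with jointly measurable endpoints and the following property. For each $\phi\in\mathcal S$ and a.e.\ $x$, the map $J(x,\cdot)$ is upper semicontinuous at $\phi(x)$.
\end{lemma}
\begin{proof}
Enumerate the intervals $[r_n^-,r_n^+]$ with rational endpoints, and let $E_n=\{x:b(x,r_n^-)\ne b(x,r_n^+)\}$. Apply Lemma~\ref{lem:avoid} on $E_n$ to the functions
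\[
\frac{\phi-b(\cdot,r_n^-)}{b(\cdot,r_n^+)-b(\cdot,r_n^-)},\qquad\phi\in\mathcal S.
\]
We obtain a measurable $s_n$ on $E_n$, lying between $b(\cdot,r_n^-)$ and $b(\cdot,r_n^+)$, that differs a.e.\ from each $\phi\in\mathcal S$. Let $r_n(x)$ be the least root of $b(x,r)=s_n(x)$ in $[r_n^-,r_n^+]$. It is measurable.

Fix $(x,s)$ and set $J_0=\R$. If $x\in E_n$ and $r_n(x)$ is interior to $J_{n-1}$, let
\[
J_n=\begin{cases}J_{n-1}\cap[r_n(x),\infty)&\text{if }s>s_n(x),\\ J_{n-1}\cap(-\infty,r_n(x)]&\text{if }s\le s_n(x).\end{cases}
\]
Otherwise let $J_n=J_{n-1}$. Define $J(x,s)=\bigcap_nJ_n$. By induction, all endpoints are measurable for the product of the Lebesgue and Borel $\sigma$-algebras.

We have $b<s$ at every finite left endpoint of a $J_n$, and $b\ge s$ at every finite right endpoint. The left endpoints are thus bounded above and the right ones below, so $J\ne\emptyset$. No point $r_n(x)$ is interior to $J$. Hence $b(x,\cdot)$ takes the same value at all rational interior points of $J$, and is constant on $J$. In particular $J$ is bounded. Passing to the limit at the endpoints shows that the constant is $s$.

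If $s$ differs from every $s_n(x)$, then each $J_n$ is unchanged when $s$ varies in a small neighbourhood. As $J_n$ decreases to $J(x,s)$, the map $J(x,\cdot)$ is upper semicontinuous at $s$. For $\phi\in\mathcal S$, this applies to $s=\phi(x)$ for a.e.\ $x$.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{thm:all}(iii)]
Fix $\alpha_0\in\A$ and let $a_0=a(\cdot,\alpha_0)$. Then $a=\rho\,a_0$, with $\rho$ continuous and positive on $\overline\Omega\times\A$. By Lemma~\ref{lem:HJB} for a single control, $-a_0:D^2$ is an isomorphism $V\to L^p$ with order preserving inverse. So there is $w\in L^q_+$ with $\pair Gv=(w,-a_0:D^2v)$ for all $v\in V$. The equation $H[u]=\phi$ is equivalent to
\[
-a_0:D^2u=\pi(x,\phi),\qquad\pi(x,y)=\min_{\alpha\in\A}\frac{y+f(x,\alpha)}{\rho(x,\alpha)}.
\]
Hence $\Theta(\phi)=\int w\,\pi(x,\phi)$. In particular, $m\in L^q$ lies in $\M(\phi)$ if, for a.e.\ $x$, $m(x)$ is a supergradient of $w(x)\pi(x,\cdot)$ at $\phi(x)$.

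Let $y(x,r)$ maximize $w(x)\pi(x,y)-\frac12(y-r)^2$ over $y\in\R$. Set
\[
\mu(x,r)=y(x,r)-r,\qquad b(x,r)=y(x,r)-g(x,\mu(x,r)).
\]
These functions are measurable in $x$ and continuous in $r$. The number $\mu(x,r)$ is a supergradient of $w(x)\pi(x,\cdot)$ at $y(x,r)$. Thus $0\le\mu\le Cw$, and $b(x,r)-r$ is bounded in $r$.

The set $\mathcal B=\{m:0\le m\le Cw\}$ is convex and weakly compact in $L^q$, so $\mathcal S=F_0(\mathcal B)$ is compact. With $J$ from Lemma~\ref{lem:select}, define
\[
I_m(x)=\mu\bigl(x,J(x,F_0[m](x))\bigr),\qquad\Phi(m)=\{n\in\mathcal B:n(x)\in I_m(x)\text{ a.e.}\}.
\]
The $I_m(x)$ are compact intervals with measurable endpoints. So $\Phi(m)$ is nonempty and convex.

Let $m_j\wk m$ and $n_j\wk n$, with $n_j\in\Phi(m_j)$. Along a subsequence, $F_0[m_j]\to F_0[m]$ a.e. Lemma~\ref{lem:select} gives $\dist(n_j,I_m)\to0$ a.e., and therefore in $L^1$. Since $n\mapsto\int\dist(n,I_m)$ is convex and continuous, $n\in\Phi(m)$. Kakutani's theorem now gives $m\in\Phi(m)$.

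For a.e.\ $x$ there is then an $r$ with $m(x)=\mu(x,r)$ and $b(x,r)=F_0[m](x)$. These identities give $F[m](x)=y(x,r)$. Hence $m\in\M(F[m])$.
\end{proof}

\section{A system without solutions}\label{sec:non}

We prove Theorem~\ref{thm:non} using three regions. In a ball $D_+$, the convexity of the control cost exactly cancels the decrease of $g_0$, so that a whole interval of densities is in equilibrium. An annulus $N$ with anisotropic controls detects $\int_{D_+}\Delta u$. A second ball $D_-$ records this number in its density, where $F_0$ can read it. The operator $F_0$ then drives $m$ to the ends of the interval if it is not there, and to an interior value if it is.

\subsection{Construction of the data}
The continuous function $sg_0'(s)$ vanishes at $0$ and is negative somewhere. It is therefore negative and nonconstant on some interval $[s_1,s_2]$ with $s_1>0$. Rescaling $m$, $G$ and the argument of $F_0$ lets us replace $g_0(s)$ by $g_0(\lambda s)$ for any $\lambda>0$. So we may assume that $s_1>1$ and, in both cases of the theorem, that
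\begin{equation}\label{eq:gout}
g(x,\cdot)\ge0,\qquad g(x,\cdot)=0\text{ on }[0,1],\qquad\text{for }x\notin D_+.
\end{equation}

\paragraph{Domain and source.}
Let $\Omega=B_3(0)$, $N=\{1<|x|<2\}$, $D_\pm=B_{1/4}(\pm e_1/2)$ and $D=D_+\cup D_-$. Let $w_0=\omega(9-|x|^2)$, where $\omega$ is smooth, concave and nondecreasing, with $\omega(0)=0$ and $\omega=1$ on $[5,\infty)$. Then $0\le w_0\le1$, and $w_0=1$ on $B_2(0)$. The source $G=-\Delta w_0$ is smooth and nonnegative.

\paragraph{Controls.}
Fix a nonzero, nonnegative $\lambda_0\in C_c^\infty((1,2))$. For small $\epsilon>0$ define
\[
A_*=I+\epsilon\lambda_0(|x|)\frac{x\otimes x}{|x|^2},\qquad\xi=\epsilon\dist(x,\Omega\setminus N),\qquad B=\xi A_*.
\]
Let $\A=[\frac12,s_2]\times[-1,1]$ and $a(x,\tau,\vartheta)=(I+\vartheta B(x))/\tau$. Then (C) holds uniformly for small $\epsilon$.

The image under $a(x,\cdot)$ of a product of intervals is convex, since it is a linear image of the trapezoid formed by the points $(1/\tau,\vartheta/\tau)$. By measurable selection, the matrix in \eqref{eq:KFP} for any solution is therefore $a(\cdot,\tau,\vartheta)$, with measurable optimal controls $\tau,\vartheta$. The function $w=m/\tau\ge0$ satisfies
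\begin{equation}\label{eq:w}
\bigl(w,-(I+\vartheta B):D^2v\bigr)=(w_0,-\Delta v)\qquad\forall v\in V.
\end{equation}
It is bounded in $L^2$ by \cite[Lemma~5.3]{SS}, and harmonic in $B_1(0)$. So there is $C_1\ge s_2$, independent of $\epsilon$, $f$ and $F$, such that every solution satisfies
\begin{equation}\label{eq:C1}
\norm m_2\le C_1,\qquad m\le C_1\text{ a.e.\ in }D_+.
\end{equation}

\paragraph{Running cost.}
Let $c=3+\max_{[0,C_1]}|g_0|$ and $f=\ell(\tau)/\tau$. Here $\ell$ is the continuous convex function with
\[
\ell=\tfrac12\text{ on }[\tfrac12,1],\qquad\ell'=1\text{ on }(1,s_1),\qquad\ell'=c-g_0\text{ on }(s_1,s_2).
\]
Put $\pi(y)=\min_\tau\{\ell(\tau)+\tau y\}$, and let $T(y)$ be the interval of minimizers. The function $\pi$ is strictly increasing, and $\pi(y)=y+\frac12$ on $[-1,0]$. Also
\[
T(0)=[\tfrac12,1],\qquad T(y)=\{1\}\text{ for }-1<y<0,\qquad T(y)\subset[s_1,s_2]\text{ for }y<-1.
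\]
The equation $H[u]=\phi$ and the optimality of the controls read
\begin{equation}\label{eq:opt}
-\Delta u+|B:D^2u|=\pi(\phi),\qquad\tau\in T(\phi),\qquad-\vartheta B:D^2u=|B:D^2u|.
\end{equation}
The derivative of $\ell(\tau)+\tau(g_0(\tau)-c)$ on $[s_1,s_2]$ is $\tau g_0'(\tau)$, which is not constant. We can thus write
\begin{equation}\label{eq:Gamma}
\ell(\tau)+\tau(g_0(\tau)-c)=l(\tau)+\Gamma(\tau)\qquad\text{on }[s_1,s_2],
\end{equation}
where $l\colon\R\to\R$ is affine, $\Gamma(s_1)=\Gamma(s_2)=0$, and $\Gamma(s_*)\ne0$ for some $s_*\in(s_1,s_2)$. Set $c_*=\min\{s_*-s_1,s_2-s_*\}$ and $C_2=1+\max_{|y|\le2c}|\pi(y)|$.

\paragraph{The response of the annulus.}
For $\psi\in L^2(D)$, extended by zero, let $v_\psi\in V$ solve $-A_*:D^2v_\psi=\psi$. Put $Q\psi=(A_*-I):D^2v_\psi$, which is supported in $N$. Then
\begin{equation}\label{eq:Q}
-\Delta v_\psi=\psi+Q\psi,\qquad B:D^2v_\psi=0.
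\end{equation}
By interior regularity in $N$, the operator $Q\colon L^2(D)\to L^2(N)$ is compact, and $\norm{Q\psi}_\infty\le C\epsilon\norm\psi_2$. Fix $\epsilon$ so small that $|Q\psi|<\frac12$ whenever $|\psi|\le C_2$. We claim that
\begin{equation}\label{eq:sense}
Q\psi=0\quad\Longrightarrow\quad\int_D\psi=0.
\end{equation}
Indeed, suppose that $Q\psi=0$. The spherical mean $\bar v(r)$ of $v_\psi$ satisfies $\bar v''=0$ wherever $\lambda_0>0$. By \eqref{eq:Q}, it also satisfies $|\partial B_1|\,r^{d-1}\bar v'(r)=-\int_D\psi$ for $r>1$. Since $d\ge2$, the integral vanishes.

\paragraph{The nonlocal coupling.}
Define $R[m]\in L^2(D)$ by
\[
R[m](x)=4C_2\bigl(m(-x)-\tfrac34\bigr)\text{ on }D_+,\qquad R[m]=\tfrac12\text{ on }D_-.
\]
Let $Y\colon L^2(D_-)\to L^2(N)$ be the linear part of the affine map $QR$. For $E=N$ or $D_+$, let $K_E\varphi(x)=\int_Ee^{-|x-y|^2}\varphi(y)\,dy$. This operator is compact on $L^2(E)$. As the Gaussian has positive Fourier transform, $\int_E\varphi K_E\varphi>0$ for $\varphi\ne0$. The function $K_E\varphi$ is bounded and real analytic on $\R^d$. Set
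\[
t[m]=\int_{D_+}\bigl(R[m]-l(m)\bigr),\qquad\sigma[m](x)=\delta\Bigl(K_{D_+}(m-s_*)(x)+\frac{t[m]}{1+x_1}\Bigr).
\]
We take $\delta>0$ so small that $\delta s_2^2|D_+|<c_*$, and that $|\sigma[m]|\le1$ on $D_+$ whenever $\norm m_2\le C_1$. Finally, let
\[
F_0[m]=\begin{cases}
-c+\sigma[m]&\text{on }D_+,\\
-Y^*\bigl((m-1)|_N\bigr)&\text{on }D_-,\\
-\frac12+QR[m]+K_N(m-1)&\text{on }N,\\
-\frac12&\text{elsewhere}.
\end{cases}
\]
This operator is affine with compact linear part, so it is completely continuous.

\subsection{Proof of nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Suppose that $(u,m)$ is a solution. Let $\phi=F[m]$, and let $\tau,\vartheta,w$ be as above. By \eqref{eq:C1}, we have $-2c\le\phi\le-2$ on $D_+$.

\emph{Step 1: the state outside $D_+$.} We show that
\begin{equation}\label{eq:step1}
w=1\text{ on }D_+,\qquad\int_{D_+}R[m]=\int_{D_+}\pi(\phi).
\end{equation}
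Let $\psi=\pi(\phi)$ on $D_+$ and $\psi=\frac12$ on $D_-$, so that $|\psi|\le C_2$. On $O=\Omega\setminus D_+$ define a comparison state by
\[
\phi'=\psi+Q\psi-\tfrac12,\qquad m'=\tau'w_0,\qquad
\tau'(x)=\begin{cases}\frac34+\psi(-x)/(4C_2)&\text{on }D_-,\\1&\text{on }O\setminus D_-.\end{cases}
\]
Then $\phi'=0$ on $D_-$, and $-1<\phi'<0$ on $O\setminus D_-$. Hence $\tau'\in T(\phi')$ and $\pi(\phi')=-\Delta v_\psi$ on $O$. Moreover $m'\le1$, $m'=1$ on $N$, and $R[m']=\psi$. The values of $F_0$ on $O$ depend only on the density in $O$, and there $F_0[m']=\phi'$.

Test \eqref{eq:w} with $u-v_\psi$, and use \eqref{eq:opt} and \eqref{eq:Q}. The contribution of $D_+$ vanishes, which leaves
\[
\int_O(w-w_0)\bigl(\pi(\phi)-\pi(\phi')\bigr)+\int_N|B:D^2u|=0.
\]
The definition of $\pi$ gives $\tau(\phi-\phi')\le\pi(\phi)-\pi(\phi')\le\tau'(\phi-\phi')$. So the first integrand is at least $(m-m')(\phi-\phi')$. Insert $\phi-\phi'=g(m)+F_0[m]-F_0[m']$. The terms containing $Y$ and $Y^*$ cancel, and we obtain
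\[
\int_O(m-m')g(m)+\int_N(m-1)K_N(m-1)+\int_N|B:D^2u|\le0.
\]
By \eqref{eq:gout} and $m'\le1$, the first integrand is nonnegative, and it is positive wherever $g(m)\ne0$. All three terms therefore vanish. Thus $g(m)=0$ on $O$, while $m=1$ and $A_*:D^2u=0$ on $N$.

It follows that $\phi=\phi'$ on $O\setminus N$. Hence $-A_*:D^2u=\psi$ throughout $\Omega$, and $u=v_\psi$. On $N$ we then have $\pi(\phi)=\pi(\phi')$, so $\phi=\phi'$ there too. This says that $Q(R[m]-\psi)=0$, and \eqref{eq:sense} gives the second identity in \eqref{eq:step1}.

The equality $\phi=\phi'$ also gives $\tau=1$ on $N$, so $w=w_0$ on $N$. Since $A_*=I$ outside $N$, equation \eqref{eq:w} becomes
\[
(w-w_0+\xi\vartheta,\,A_*:D^2v)=0\qquad\forall v\in V.
\]
The operator $A_*:D^2$ maps $V$ onto $L^2$. Therefore $w=w_0$ outside $N$, and \eqref{eq:step1} is proved.

\emph{Step 2: the state in $D_+$.} Write $\sigma=\sigma[m]$ and $t=t[m]$. On $D_+$ we have $m=\tau\in[s_1,s_2]$ and $\phi=g_0(\tau)-c+\sigma$. The function $s\mapsto\ell(s)+s\phi$ on $[s_1,s_2]$ is minimized at $\tau$, where its derivative equals $\sigma$. So $\tau=s_1$ where $\sigma>0$, and $\tau=s_2$ where $\sigma<0$. In particular $(\tau-s_*)\sigma\le-c_*|\sigma|$. Integrating and inserting the definition of $\sigma$ yields
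\begin{equation}\label{eq:final1}
c_*\int_{D_+}|\sigma|+\delta\int_{D_+}(\tau-s_*)K_{D_+}(\tau-s_*)\le\delta s_2|D_+|\,|t|.
\end{equation}
Since $\pi(\phi)=\ell(\tau)+\tau\phi$, the identities \eqref{eq:Gamma} and \eqref{eq:step1} give
\begin{equation}\label{eq:final2}
t=\int_{D_+}\bigl(\Gamma(\tau)+\tau\sigma\bigr).
\end{equation}

If $t=0$, then \eqref{eq:final1} forces $\sigma=0$ and $\tau=s_*$. But then \eqref{eq:final2} gives $t=|D_+|\Gamma(s_*)\ne0$.

If $t\ne0$, then $\sigma$ is real analytic and unbounded on $\{x_1>-1\}$, so its zero set is null. Hence $\tau\in\{s_1,s_2\}$ and $\Gamma(\tau)=0$ a.e.\ in $D_+$. Now \eqref{eq:final2} and \eqref{eq:final1} give
\[
|t|\le s_2\int_{D_+}|\sigma|\le\frac{\delta s_2^2|D_+|}{c_*}\,|t|<|t|.
\]
Both cases are impossible, so there is no solution.
\end{proof}

\section*{Conclusion}
The existence theory for \eqref{eq:system} extends to couplings that are neither compact nor monotone. With a potential, solutions exist for generic running costs. They exist for all running costs when the control cost is sufficiently convex, or when the controls only rescale the diffusion. For $d\ge2$, no theorem can cover all Hamiltonians, all running costs and all couplings \eqref{eq:F} at once. Whether a purely local coupling always admits a solution remains open.

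\end{document}
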